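# Carleman estimate and applications to inverse problems for the fully anisotropic system of viscoelasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional system
$$\rho\,\partial_t^2u=\operatorname{div}(\mathbf C\nabla u)+\int_0^t\sum_{|\alpha|\le2}b_\alpha(x,t,t')\,\partial_x^\alpha u(x,t')\,dt'+F,$$
in which the stiffness tensor $\mathbf C$ has 21 independent components and the memory has no structure and need not be small. We prove a Carleman estimate of the same strength as for the scalar wave equation. It holds for almost every constant $\mathbf C/\rho$. It also holds for all slowly varying media near such a tensor, provided that some plane avoids its cones of conical refraction. Almost every weakly anisotropic tensor has such a plane. Conversely, a weight whose level surface cuts one of these cones can fail under arbitrarily weak inhomogeneity. As applications we obtain an observability inequality, Lipschitz stability for an inverse source problem, and Lipschitz stability in determining the density and all 21 moduli from 25 experiments.

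## 1. Introduction and main results

A body occupies a smooth bounded domain $\Omega\subset\mathbb R^3$, and its displacement $u=(u_1,u_2,u_3)$ obeys
$$\rho(x)\partial_t^2u=\operatorname{div}(\mathbf C(x)\nabla u)+\int_0^t\sum_{|\alpha|\le2}b_\alpha(x,t,t')\,\partial_x^\alpha u(x,t')\,dt'+F(x,t). \tag{1.1}$$
Here $(\mathbf C\nabla u)_{ij}=C_{ijkl}\partial_lu_k$, with summation over repeated indices. The functions $\rho>0$ and $C_{ijkl}$ are real and smooth near $\overline\Omega$, and
$$C_{ijkl}=C_{jikl}=C_{klij},\qquad C_{ijkl}e_{ij}e_{kl}>0\quad\text{for real symmetric } e\ne0. \tag{1.2}$$
The $b_\alpha$ are $3\times3$ matrices on $\Omega\times[-T,T]^2$, bounded together with their $(t,t')$-derivatives of order at most two. We write
$$Au=\rho^{-1}\operatorname{div}(\mathbf C\nabla u),\qquad P=\partial_t^2-A,\qquad Mu=\rho^{-1}\int_0^t\sum_{|\alpha|\le2}b_\alpha\partial_x^\alpha u\,dt'.$$

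Loreti, Sforza and Yamamoto [17] proved a Carleman estimate, an observability inequality and stability of a source for a scalar model of (1.1). Our aim is to treat the system itself. Anisotropy creates three difficulties. Taking the divergence and the curl no longer decouples the equations, the complex characteristic roots collide, and the real characteristics change multiplicity along the acoustic axes. However, the applications need only one weight function. We choose one whose gradient stays near a suitable fixed direction.

We need some notation. Put $\mathbf a=\mathbf C/\rho$, $y=(x,t)$, $\zeta=(\xi,\tau)\in\mathbb C^4$, and
$$\Gamma(x,\xi)_{ik}=a_{ijkl}\xi_j\xi_l,\qquad \mathsf P(x,\zeta)=\Gamma(x,\xi)-\tau^2I,\qquad p=\det\mathsf P,\qquad p_0=\det\Gamma .$$
Dots denote bilinear products.

Let $\zeta\neq0$ be a real zero of $p(x,\cdot)$, so that $\tau\ne0$, and let $\Pi=\ker\mathsf P(x,\zeta)\subset\mathbb R^3$. For $\theta\in\mathbb R^4$ define the quadratic form
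$$\mathsf P'_\theta(w)=w\cdot(\theta\cdot\nabla_\zeta\mathsf P)\,w,\qquad w\in\Pi .$$
We have $\nabla_\zeta p=0$ exactly when $\dim\Pi\ge2$. In that case $\zeta$, up to scaling, is an *acoustic axis*. The axis is *conical* if $\dim\Pi=2$ and every quadratic form on $\Pi$ equals some $\mathsf P'_\theta$.

Let $d(x)$ be smooth with $\nabla d\ne0$ on $\overline\Omega$, let $\beta>0$, and set
$$Q=\Omega\times(-T,T),\qquad \psi(x,t)=d(x)-\beta t^2 .$$
For $\zeta=\eta+i\sigma\nabla\psi(y)$, with $\eta\in\mathbb R^4$ and $\sigma\ge0$, define
$$q(y,\eta,\sigma)=\psi''\big(\nabla_\zeta p,\overline{\nabla_\zeta p}\big)+\sigma^{-1}\operatorname{Im}\big(\nabla_yp\cdot\overline{\nabla_\zeta p}\big), \tag{1.3}$$
the derivatives of $p$ being evaluated at $(x,\zeta)$. This is a polynomial in $(\eta,\sigma)$, because $p$ has real coefficients. We call the weight *admissible* if the following three conditions hold.

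**(H1)** Whenever $y\in\overline Q$, $\zeta=\eta+i\sigma\nabla\psi(y)\ne0$ and $p(x,\zeta)=0$, at least one of the following is true:

- (a) $\nabla\psi\cdot\nabla_\zeta p\ne0$;
- (b) $q>0$;
- (c) $\sigma=0$ and $\mathsf P'_{\nabla\psi}$ is definite;
- (d) $\sigma=0$, $\mathbf a$ is constant, $\zeta$ is a conical axis not parallel to $\nabla\psi$, and $\psi''$ is positive definite on $\zeta^\perp$.

**(H2)** For $x\in\overline\Omega$, we have $\nabla d\cdot\nabla_\xi p_0\neq0$ at every zero $\xi+i\sigma\nabla d(x)$ of $p_0(x,\cdot)$ with $\xi\in\mathbb R^3$ and $\sigma>0$.

**(H3)** $\beta T^2>\max_{\overline\Omega}d-\min_{\overline\Omega}d$.

**Theorem 1.1.** *Let the weight be admissible, and put $\varphi=e^{\gamma\psi}$, $\sigma=s\gamma\varphi$. There are $C,\gamma_0>0$ such that the following holds for $\gamma\ge\gamma_0$ and $s\ge s_0(\gamma)$.*

*(i) Every $u\in H_0^2(Q)$ satisfies*
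$$\int_Q\big(\sigma|\nabla_{x,t}u|^2+\sigma^3|u|^2\big)e^{2s\varphi}dy\le C\int_Q|Pu|^2e^{2s\varphi}dy. \tag{1.4}$$

*(ii) If also $\partial_tu(\cdot,0)=0$, and $U=\int_0^tu\,dt'$, then*
$$\int_Q\Big(\sigma|\nabla_{x,t}u|^2+\sigma^3|u|^2+\gamma\sum_{|\alpha|\le2}|\partial_x^\alpha U|^2\Big)e^{2s\varphi}dy\le C\int_Q|Pu|^2e^{2s\varphi}dy, \tag{1.5}$$
*and the same inequality holds with $P-M$ in place of $P$.*

The next theorem shows that admissible weights exist. We say that a constant tensor has *isolated singularities* if its complex slowness surface $\{p=0\}\subset\mathbb{CP}^3$ has only finitely many points with $\nabla_\zeta p=0$. A vector $n\in\mathbb R^3\setminus\{0\}$ is *transversal* if $\mathsf P'_{(n,0)}$ is definite at every acoustic axis. The directions $\nabla_\xi(w\cdot\Gamma w)$, $w\in\Pi\setminus\{0\}$, form the cone of conical refraction of an axis. Thus $n$ is transversal when the plane $n^\perp$ avoids all these cones.

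**Theorem 1.2.** *Let $\Omega$ be any smooth bounded domain, and let $\mathbf a_0$ denote a constant tensor satisfying (1.2).*

*(i) For every $\mathbf a_0$ outside a proper algebraic subset of $\mathbb R^{21}$, the singularities are isolated, all acoustic axes are conical, and the medium $\mathbf a=\mathbf a_0$ has an admissible weight with $d=|x-x_0|^2$.*

*(ii) Suppose that $\mathbf a_0$ has isolated singularities and a transversal vector. Then there are $\varepsilon>0$ and a weight with $d=|x-x_0|^2$ which is admissible for all media with $\|\mathbf a-\mathbf a_0\|_{C^1(\overline\Omega)}<\varepsilon$. Each isotropic tensor has a neighbourhood in which every tensor with isolated singularities has a transversal vector.*

*(iii) Suppose that $\mathsf P'_{(n,0)}$ takes both signs at a conical axis of $\mathbf a_0$. Let $\mathbf a=(1+\varepsilon|x-x_*|^2)\mathbf a_0$, with any $\varepsilon>0$. If $\varphi\in C^2$ and $\nabla\varphi(x_*,t_*)=(n,0)$, then no estimate*
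$$\|e^{s\varphi}u\|_{L^2}\le Cs^k\|e^{s\varphi}Pu\|_{L^2},\qquad s\ge s_0,$$
*holds for all smooth $u$ supported in a fixed neighbourhood of $(x_*,t_*)$, whatever the value of $k$.*

For the dynamical system, Carleman estimates are known in the isotropic case (Eller, Isakov, Nakamura and Tataru [8]), with residual stress (Isakov and Kim [14]), and with isotropic memory (Imanuvilov and Yamamoto [13] and the references there).

For anisotropic media, Alabau and Komornik [1] proved observability without memory by multipliers, a method which does not absorb large lower-order terms. Eller, Honda, Lin and Nakamura [7] proved unique continuation with memory for analytic coefficients. Static unique continuation is known under structural assumptions; see Nakamura and Wang [18] in two dimensions and Honda, Lin, Nakamura and Sasayama [9]. To our knowledge, (1.4) is the first Carleman estimate for three-dimensional elastodynamics that covers an open set of stiffness tensors, even without memory.

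Several ingredients are classical. Alternatives (a) and (b) are Hörmander's strong pseudo-convexity [10, Chapter 28] for the determinant. Alternative (c) is the condition known as microhyperbolicity, and (H2) is Calderón's condition of simple roots [4]. The sharp turning of rays near conical points, which underlies Theorem 1.2 (iii), is visible in the normal forms of Braam and Duistermaat [2]. The idea of absorbing the memory by combining a hyperbolic and an elliptic estimate with a second large parameter comes from [6, 17]. The new points are the choice of a weight for which these conditions hold simultaneously, and the estimate at conical axes in case (d).

We turn to the applications. Let $Q_+=\Omega\times(0,T)$ and $\Sigma=\partial\Omega\times(0,T)$, and let $\omega$ be the intersection of $\Omega$ with any neighbourhood of $\partial\Omega$. For $v$ vanishing on $\Sigma$, the size of the observation is either of
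$$\mathcal D(v)=\|\partial_\nu v\|_{H^{1/2}(\Sigma)},\qquad\quad \mathcal D(v)=\|v\|_{H^1(\omega\times(0,T))}. \tag{1.6}$$
The first is equivalent to the norm of the elastic traction $(\mathbf C\nabla v)\nu=\rho\,\Gamma(x,\nu)\partial_\nu v$. In the next three theorems, $(\rho,\mathbf C)$ is assumed to have an admissible weight on $\overline Q$.

**Theorem 1.3.** *Let $u\in H^2(Q_+)$ solve (1.1) with $F=0$, $u|_\Sigma=0$ and $\partial_tu(\cdot,0)=0$. Then*
$$\|u(\cdot,0)\|_{H^1(\Omega)}\le C\,\mathcal D(u).$$
*For the second observation in (1.6), the reverse inequality holds as well.*

**Theorem 1.4.** *Let $F=R(x,t)f(x)$, where $R\in C^3(\overline{Q_+})$ is a matrix with $\det R(\cdot,0)\ne0$ on $\overline\Omega$. Let $u$ solve (1.1) with zero initial and Dirichlet data, and let $u,\partial_tu,\partial_t^2u\in H^2(Q_+)$. Then*
$$\|f\|_{H^1(\Omega)}\le C\,\mathcal D(\partial_t^2u).$$
*For the second observation in (1.6), the reverse inequality holds as well.*

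For the coefficient problem we use 25 experiments.

- In six of them $u(x,0)=Ex$, where $E$ runs through a basis of the symmetric matrices.
- In eighteen of them $u(x,0)=x_jx_le_k$, with $j\le l$.
- In the last one $u(x,0)=0$ and $F(x,0)=e_1$.

The remaining initial data, the Dirichlet data and the forces are arbitrary. Let $u^{(m)}$ and $\tilde u^{(m)}$, $1\le m\le25$, be the solutions for two media $(\rho,\mathbf C)$ and $(\tilde\rho,\tilde{\mathbf C})$ with the same data and the same $b_\alpha$.

**Theorem 1.5.** *Suppose that these solutions belong to $C^5(\overline{Q_+})$, and that $\tilde\rho\le K$ and $\|\tilde u^{(m)}\|_{C^5}\le K$. Then*
$$\|\rho-\tilde\rho\|_{H^1(\Omega)}+\|\mathbf C-\tilde{\mathbf C}\|_{H^1(\Omega)}\le C\sum_{m=1}^{25}\mathcal D\big(\partial_t^2(u^{(m)}-\tilde u^{(m)})\big).$$
*The constant depends on the second medium only through $K$. That medium need not have an admissible weight.*

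These proofs use the method of Bukhgeim and Klibanov [3] and the energy argument of Klibanov and Malinsky [15]. An isotropic counterpart of Theorem 1.5 is due to Imanuvilov, Isakov and Yamamoto [12]. With other kinds of data, full anisotropic tensors have been determined when they are piecewise constant [5], on the boundary [11], and as perturbations of a homogeneous isotropic medium [16].

Our results have some limits. Unlike [13, 17], we observe along the whole boundary, and the first norm in (1.6) is half a derivative stronger than the natural one. We do not optimize $T$. We do not claim that every tensor has a transversal vector. Isotropic and transversely isotropic tensors have non-isolated singularities and are not covered by Theorem 1.2 (i) and (ii).

Sections 2 and 3 contain the proofs of Theorems 1.1 and 1.2. Section 4 gives energy estimates. Theorem 1.3 is proved in Section 5, and Theorems 1.4 and 1.5 in Section 6.

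## 2. Proof of Theorem 1.1

The proof has five steps. The constants $c,C,K$ are independent of $\gamma$ and $s$, while $C_\gamma$ may depend on $\gamma$. We always take $s\ge s_0(\gamma)$, and in particular $\sigma\ge4\gamma\ge1$.

**First Step: a scalar inequality.** Extend $\mathbf a$ and $\psi$ from a neighbourhood of $\overline Q$ so that they are bounded with all derivatives. If $\mathbf a$ is constant, keep it constant. Put
$$\zeta=\eta+i\sigma(y)\nabla\psi(y),\qquad\lambda=(|\eta|^2+\sigma^2)^{1/2},\qquad\|v\|_k=\|(|D|^2+s^2)^{k/2}v\|_{L^2}.$$
Let $\Lambda$ be either $\lambda$ or, for a fixed $\zeta_0\in\mathbb R^4\setminus\{0\}$,
$$\Lambda=\big(\operatorname{dist}(\eta,\mathbb R\zeta_0)^2+\sigma^2\big)^{1/2}. \tag{2.1}$$
Write $b\in S_\Lambda(m)$ if $|\partial_y^\alpha\partial_\eta^{\alpha'}b|\le C_{\gamma,\alpha,\alpha'}\,m\Lambda^{-|\alpha'|}$ uniformly in $s$.

Both $\lambda$ and $\Lambda$ are at least one, are 1-Lipschitz in $\eta$, and vary in $y$ by a factor at most $C_\gamma$. Hence the Weyl calculus of the metric $dy^2+\Lambda^{-2}d\eta^2$ applies uniformly in $s$, with powers of $s,\lambda,\Lambda$ as weights. We use the following facts [10, Sections 18.5 and 18.6].

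- If $b_j\in S_\Lambda(m_j)$, then $\operatorname{Op}(b_1)\operatorname{Op}(b_2)$ has symbol $b_1b_2+\frac1{2i}\{b_1,b_2\}$ modulo $S_\Lambda(m_1m_2\Lambda^{-2})$.
- Symbols in $S_\Lambda(1)$ give operators on $L^2$ of norm at most $C_\gamma$.
- If $b\ge0$, then $\operatorname{Op}(b)\ge-C_\gamma$ when $b\in S_\Lambda(\Lambda^2)$ is scalar (Fefferman–Phong), and when $b\in S_\Lambda(\Lambda)$ is a Hermitian matrix (sharp Gårding).

Applying the last fact to $s(C^2-b^*b)$ shows that
$$b\in S_\Lambda(1),\quad |b|\le C\quad\Longrightarrow\quad\|\operatorname{Op}(b)\|^2\le C^2+C_\gamma/s. \tag{2.2}$$

**Lemma 2.1.** *Let $h\in S_\Lambda(\Lambda^2\lambda^4)$ be scalar, let $\chi\in S_\Lambda(1)$ and $k\in S_\Lambda(\Lambda^2)$ be real, and assume*
$$\tfrac12|h|^2+\tfrac1{2i}\{\bar h,h\}\ge k\Lambda^2\lambda^8\quad\text{on }\operatorname{supp}\chi .$$
*Let $\mathcal L$ be a matrix operator, and let $G\in S_\Lambda(\Lambda\lambda^3)$ satisfy*
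$$|G|\le C\Lambda\lambda^3,\qquad\operatorname{Op}(G)\mathcal L-\operatorname{Op}(h)I\in\operatorname{Op}S_\Lambda(\Lambda\lambda^4). \tag{2.3}$$
*Then $w=\operatorname{Op}(\lambda)v$, $v\in C_c^\infty$, satisfies*
$$(\operatorname{Op}(\chi^2k)w,w)\le C\|\mathcal Lv\|^2+C_\gamma\|v\|_1^2 .$$

**Proof.** Put $e=\chi\Lambda^{-1}\lambda^{-4}$ and $g=eh\in S_\Lambda(\Lambda)$. Then
$$\tfrac1{2i}\{\bar g,g\}=e^2\tfrac1{2i}\{\bar h,h\}+\operatorname{Im}(\bar g\{e,h\}),\qquad\{e,h\}\in S_\Lambda(1).$$
Therefore $|g|^2+\frac1{2i}\{\bar g,g\}\ge\chi^2k-C_\gamma$. The left side is the symbol of $\operatorname{Op}(g)^*\operatorname{Op}(g)$ modulo $S_\Lambda(1)$. The Fefferman–Phong inequality gives
$$(\operatorname{Op}(\chi^2k)w,w)\le\|\operatorname{Op}(g)w\|^2+C_\gamma\|v\|_1^2 .$$
By (2.3), $\operatorname{Op}(g)\operatorname{Op}(\lambda)=\operatorname{Op}(e\lambda)\operatorname{Op}(G)\mathcal L$ modulo $\operatorname{Op}S_\Lambda(\lambda)$. By (2.2), $\operatorname{Op}(e\lambda)\operatorname{Op}(G)$ has norm at most $C$. ∎

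**Second Step: inequalities for the symbol.** In this step $\sigma$ is an independent variable. We claim that each point of the compact set
$$\overline Q\times\{(\eta,\sigma):|\eta|^2+\sigma^2=1,\ \sigma\ge0\}$$
has a neighbourhood, conic in $(\eta,\sigma)$, on which one of the following holds:
$$q+K|\nabla\psi\cdot\nabla_\zeta p|^2+K\lambda^{-2}|p|^2\ge c\Lambda^2\lambda^8, \tag{2.4}$$
$$\pm\lambda^{-1}\nabla\psi\cdot\nabla_\zeta\mathsf P(x,\eta)+K\lambda^{-4}\mathsf P(x,\zeta)^*\mathsf P(x,\zeta)\ge cI. \tag{2.5}$$

If $p\neq0$ at the point, or if (a) or (b) holds, continuity and homogeneity give (2.4) with $\Lambda=\lambda$. If (c) holds, they give (2.5). Indeed, a Hermitian form which is positive on $\ker\mathsf P$ becomes positive everywhere when a large multiple of $\mathsf P^*\mathsf P$ is added.

Suppose that (d) holds at $\zeta_0$, and define $\Lambda$ by (2.1). Expanding the determinant in a basis adapted to $\Pi$ gives
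$$p(\zeta_0+\theta)=c_0\det\mathsf P'_\theta+O(|\theta|^3),\qquad c_0\ne0 .$$
The map $\theta\mapsto\mathsf P'_\theta$ has rank three and annihilates $\zeta_0$. So the Hessian of $p$ at $\zeta_0$ has kernel exactly $\mathbb C\zeta_0$. By homogeneity, near our point,
$$|\nabla_\zeta p|\ge c\operatorname{dist}(\zeta,\mathbb C\zeta_0)\,\lambda^4\ge c'\Lambda\lambda^4 .$$
The last inequality uses that $\nabla\psi$ is not parallel to $\zeta_0$.

Positivity of $\psi''$ on $\zeta_0^\perp$ gives, near the same point,
$$\psi''(w,\bar w)+K\lambda^{-2}|\zeta\cdot w|^2\ge c|w|^2,\qquad w\in\mathbb C^4 .$$
Take $w=\nabla_\zeta p$. Since $\zeta\cdot\nabla_\zeta p=6p$ and $\nabla_yp=0$, we obtain (2.4). This proves the claim.

Choose finitely many real functions $\chi_j(y,\eta,\sigma)$, homogeneous of degree zero and supported in such neighbourhoods, with $\sum\chi_j^2=1$ for $y$ near $\overline Q$. After the substitution $\sigma=\sigma(y)$ they belong to $S_\lambda(1)\subset S_\Lambda(1)$.

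**Third Step: proof of (1.4).** Let $v\in C_c^\infty(Q)$ and $\mathcal L=e^{s\varphi}\mathsf P(x,D)e^{-s\varphi}$. We show that each $\chi=\chi_j$ satisfies
$$(\operatorname{Op}(\chi^2\sigma\lambda^2)v,v)\le C\|\mathcal Lv\|^2+C_\gamma\|v\|_1^2. \tag{2.6}$$

Assume first that (2.4) holds on $\operatorname{supp}\chi$. Put
$$h=p(x,\zeta),\qquad\operatorname{Op}(G)=e^{s\varphi}(\operatorname{adj}\mathsf P)(x,D)e^{-s\varphi}.$$
If $\Lambda=\lambda$, then (2.3) follows from $(\operatorname{adj}\mathsf P)\mathsf P=pI$.

In case (d) the coefficients are constant, so $\operatorname{Op}(G)\mathcal L=p(D+is\nabla\varphi)I$ exactly. Use orthogonal coordinates $(\zeta',\zeta_4)$ whose last axis is $\mathbb R\zeta_0$. Every monomial of $p$ has degree at least two in $\zeta'$. Every monomial of $\operatorname{adj}\mathsf P$ has degree at least one in $\zeta'$, because $\mathsf P(\zeta_0)$ has rank one. Now $\zeta'\in S_\Lambda(\Lambda)$ and $\zeta_4\in S_\Lambda(\lambda)$. Hence $h$ and $G$ lie in the required classes, and the composition formula gives (2.3).

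In both cases, $s\varphi''=\sigma(\psi''+\gamma\nabla\psi\otimes\nabla\psi)$ gives
$$\tfrac1{2i}\{\bar h,h\}=\sigma\big(q+\gamma|\nabla\psi\cdot\nabla_\zeta p|^2\big). \tag{2.7}$$
For $\gamma\ge K$ we have $K\sigma\lambda^{-2}\le\frac12$. By (2.4), Lemma 2.1 applies with $k=c\sigma$. This gives (2.6), since $\operatorname{Op}(\lambda)\operatorname{Op}(\chi^2\sigma)\operatorname{Op}(\lambda)$ has symbol $\chi^2\sigma\lambda^2$ modulo $S_\lambda(\lambda^2)$.

Assume next that (2.5) holds. As $\mathsf P$ is a symmetric matrix of real quadratic forms,
$$\operatorname{Im}\mathsf P(x,\zeta):=\tfrac1{2i}(\mathsf P-\mathsf P^*)=\sigma\nabla\psi\cdot\nabla_\zeta\mathsf P(x,\eta). \tag{2.8}$$
Multiplying (2.5) by $\chi^2\sigma\lambda^2$, we find
$$\pm\chi^2\lambda\operatorname{Im}\mathsf P+K\chi^2\sigma\lambda^{-2}\mathsf P^*\mathsf P-c\chi^2\sigma\lambda^2I\ge0 .$$
This symbol lies in $S_\lambda(\lambda^3)$, so its quadratic form is at least $-C_\gamma\|v\|_1^2$ by the sharp Gårding inequality. Up to an error of the same size, the first two terms contribute
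$$\pm\operatorname{Im}\big(\mathcal Lv,\operatorname{Op}(\chi^2\lambda)v\big)+K\operatorname{Re}\big(\mathcal Lv,\operatorname{Op}(\chi^2\sigma\lambda^{-2}\mathsf P)v\big).$$
Both multipliers lie in $S_\lambda(\lambda)$, so this is at most $\|\mathcal Lv\|^2+C_\gamma\|v\|_1^2$. Thus (2.6) holds again.

Summation over $j$ yields
$$\int_Q\big(\sigma|\nabla v|^2+\sigma^3|v|^2\big)dy\le C\|\mathcal Lv\|^2+C_\gamma\|v\|_1^2 .$$
For large $s$ the left side absorbs the last term, as well as the contribution of the first-order operator $P-\mathsf P(x,D)$. Taking $v=e^{s\varphi}u$ and using density proves (1.4).

**Fourth Step: an elliptic estimate.**

**Lemma 2.2.** *Uniformly in $|t|\le T$, every $U\in H_0^2(\Omega)$ satisfies*
$$\gamma\sum_{|\alpha|\le2}\int_\Omega\sigma^{4-2|\alpha|}|\partial_x^\alpha U|^2e^{2s\varphi}dx\le C\int_\Omega\sigma|AU|^2e^{2s\varphi}dx. \tag{2.9}$$

**Proof.** Fix $t$ and use the calculus in $x$ alone, with $\Lambda=\lambda=(|\xi|^2+\sigma^2)^{1/2}$ and $h=p_0(x,\xi+i\sigma\nabla d)$. For $x$ near $\overline\Omega$, ellipticity and (H2) give
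$$|\nabla d\cdot\nabla_\xi p_0|^2+\lambda^{-2}|h|^2\ge c\lambda^{10},\qquad |h|\ge c\lambda^6\ \text{ if }\sigma\le c\lambda .$$
Formula (2.7) holds for $p_0$, and the term corresponding to $q$ is bounded by $C\lambda^{10}$. For large $\gamma$ and $\sigma\ge4\gamma$ we obtain
$$\tfrac12|h|^2+\tfrac1{2i}\{\bar h,h\}\ge\tfrac14|h|^2+c\gamma\sigma\lambda^{10}\ge c'\gamma\sigma^{-1}\lambda^{12}.$$

Apply Lemma 2.1 with $k=c'\gamma\sigma^{-1}\lambda^2$ and a cut-off $\chi(x)$ equal to one near $\overline\Omega$. For $\mathcal L$ and $\operatorname{Op}(G)$ take the conjugates of $\Gamma(x,D)$ and $(\operatorname{adj}\Gamma)(x,D)$ by $e^{s\varphi}$. For $v\in C_c^\infty(\Omega)$ we get
$$\gamma\sum_{|\alpha|\le2}\int_\Omega\sigma^{3-2|\alpha|}|\partial_x^\alpha v|^2dx\le C\|\mathcal Lv\|^2+C_\gamma s^{-2}\|v\|_2^2 .$$
The left side is at least $C_\gamma^{-1}s^{-1}\|v\|_2^2$, so it absorbs the last term. Finally take $v=e^{s\varphi}\sigma^{1/2}U$. The commutator with $\sigma^{1/2}$ and the first-order part of $A$ contribute at most $C_\gamma\int\sigma(|\nabla U|^2+|U|^2)e^{2s\varphi}dx$, which is absorbed too. ∎

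**Fifth Step: the memory.** We have $\partial_te^{2s\varphi}=-4\beta t\sigma e^{2s\varphi}$ and $|\int_0^tw|^2\le t\int_0^t|w|^2$. Fubini's theorem gives the familiar inequality
$$\int_Q\sigma\Big|\int_0^tw\,dt'\Big|^2e^{2s\varphi}dy\le\frac1{4\beta}\int_Q|w|^2e^{2s\varphi}dy. \tag{2.10}$$
If $\partial_tu(\cdot,0)=0$, then
$$AU=\partial_tu-\int_0^tPu\,dt'. \tag{2.11}$$
Insert (2.11) in (2.9) and integrate in $t$. The term $\partial_tu$ is estimated by (1.4), and the integral by (2.10). This proves (1.5).

An integration by parts in $t'$ gives
$$\rho Mu=\sum_{|\alpha|\le2}\Big(b_\alpha(x,t,t)\partial_x^\alpha U-\int_0^t(\partial_{t'}b_\alpha)\,\partial_x^\alpha U\,dt'\Big). \tag{2.12}$$
By (2.10) and (1.5), $\|e^{s\varphi}Mu\|^2\le C\gamma^{-1}\|e^{s\varphi}Pu\|^2$. For large $\gamma$ we may therefore replace $P$ by $P-M$. ∎

## 3. Proof of Theorem 1.2

**First Step: generic tensors.** Allow complex tensors for the moment. The number $w\cdot\Gamma(\xi)w$ is the value of the quadratic form $\mathbf a_0$ at the symmetric part of $w\otimes\xi$. For $\xi\ne0$ this symmetric part depends injectively on $w$. Hence $\mathbf a_0\mapsto\Gamma(\xi)$ maps onto the symmetric matrices, and $(\mathbf a_0,\zeta)\mapsto\mathsf P(\zeta)$ is a submersion on $\{\xi\neq0\}$.

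By the algebraic form of Sard's theorem, for $\mathbf a_0$ outside a proper algebraic set the map $\zeta\mapsto\mathsf P(\zeta)$ is transversal on $\{\xi\ne0\}$ to the manifolds of symmetric matrices of ranks 2, 1 and 0. Their codimensions are 1, 3 and 6. This has three consequences.

- At points of rank 2 we have $\nabla p\ne0$.
- Rank 0 does not occur.
- The points of rank 1 form finitely many lines. The normal space there is the space of quadratic forms on $\ker\mathsf P$, so the real ones are conical axes.

Every nontrivial zero of $p$ has $\xi\neq0$. The real points of the exceptional set form a proper real algebraic set. This proves the first two assertions of (i).

**Second Step: choice of a direction.**

**Lemma 3.1.** *Let $\mathbf a_0$ have isolated singularities. For every $n\in\mathbb R^3$ outside finitely many planes, (H2) holds with $\nabla d=n$, and no point $(\xi+i\sigma n,\tau)$ with real $\xi,\tau$ and $\sigma>0$ is singular.*

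**Proof.** The curve $\{p_0=0\}\subset\mathbb{CP}^2$ has no real points. Since $p$ is even in $\tau$, each zero $\xi$ of $\nabla p_0$ gives a singular point $(\xi,0)$ of the slowness surface. Hence the curve is reduced and has finitely many singular points.

Suppose that (H2) fails at $z=\xi+i\sigma n$. Then $z$ and $\bar z$ are distinct points of the curve, and $n$ lies on the real line joining them. Either $z$ is singular, or this line is tangent to the curve at both $z$ and $\bar z$. A reduced complex plane curve has finitely many bitangents. So only finitely many lines occur, and we take $n$ outside the corresponding planes in $\mathbb R^3$.

This also settles the second assertion when $\tau=0$. If $(\xi+i\sigma n,\tau)$ is singular and $\tau\ne0$, it equals $\tau(\xi_j,1)$ for one of finitely many $\xi_j\in\mathbb C^3$. Then $\operatorname{Im}\xi_j$ is a nonzero multiple of $n$, which excludes finitely many more directions. ∎

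**Third Step: the weight.** Take a unit vector $n$ as in Lemma 3.1. In case (ii) take it transversal as well, which is possible because transversality is an open condition on $n$. Put $\theta_0=(n,0)$. For a large number $L$ set
$$d=|x+Ln|^2,\qquad\beta T^2=1+\max_{\overline\Omega} d-\min_{\overline\Omega} d .$$
Then (H3) holds, and $T=O(L^{1/2})$ for fixed $\beta$. Conditions (H1) and (H2) are unchanged when $\psi$ is divided by $2L$. After this division,
$$\nabla\psi=\theta_0+O(L^{-1/2})\ \text{ on }\overline Q,\qquad\psi''=L^{-1}\operatorname{diag}(1,1,1,-\beta). \tag{3.1}$$
By ellipticity and compactness, (H2) holds when $L$ is large and $\mathbf a$ is close to $\mathbf a_0$.

It remains to check (H1) on the hemisphere $|\eta|^2+\sigma^2=1$, $\sigma\ge0$. Let $Z$ be the set of its points where $p(\eta+i\sigma\theta_0)=0$ for the tensor $\mathbf a_0$. By Lemma 3.1, the singular points in $Z$ are finitely many acoustic axes, with $\sigma=0$. Surround them by small open sets $O_j$.

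In case (ii), transversality lets us choose $O_j$ so that (2.5) holds on its closure with $\nabla\psi=\theta_0$ and $\mathbf a=\mathbf a_0$. The inequality persists for large $L$ and for $\mathbf a$ close to $\mathbf a_0$. If $\mathsf P(x,\zeta)w=0$ there, with $w\ne0$, then (2.8) and (2.5) force $\sigma=0$. Now (2.5) gives (c).

In case (i), choose $O_j$ so small that, for large $L$, the corresponding points $\zeta=(\xi,\tau)$ satisfy $|\xi|\le C|\tau|$ and meet only one singular line $\mathbb C\zeta_0$. For small $\beta$, the Hermitian form $\psi''$ is positive on $\{w:\zeta\cdot w=0\}$. At a nonsingular zero, $\zeta\cdot\nabla_\zeta p=0$ then gives (b). At a singular zero we have $\sigma=0$, since $\nabla\psi$ is not parallel to $\zeta_0$, and (d) holds.

On the compact set $Z\setminus\bigcup O_j$ we have $\nabla_\xi p\neq0$. Otherwise Euler's identity would give $\tau\partial_\tau p=0$. As $\tau$ divides $\partial_\tau p$, the point would be singular. Hence, for small $\beta$,
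$$|\nabla_\xi p|^2-\beta|\partial_\tau p|^2\ge2c>0$$
on this set. Fix such a $\beta$, and then a large $L$. By continuity, (1.3) and (3.1), all zeros outside $\bigcup O_j$ satisfy
$$q\ge cL^{-1}-C\|\nabla\mathbf a\|_{L^\infty},$$
provided that $\mathbf a$ is uniformly close to $\mathbf a_0$. So (b) holds there for small $\varepsilon$. This proves (i) and the first assertion of (ii).

**Fourth Step: weak anisotropy.** An isotropic tensor has
$$\Gamma(\xi)=c_s^2|\xi|^2I+(c_p^2-c_s^2)\,\xi\otimes\xi,\qquad c_p>c_s>0 .$$
Let $\mathbf a_0$ lie within a small distance $\delta$ of it, and consider an acoustic axis with $|\xi|=1$. The largest eigenvalue of $\Gamma(\xi)$ is simple, with eigenvector $\xi+O(\delta)$. So unit vectors $w\in\Pi$ satisfy $w\cdot\xi=O(\delta)$. For unit $n$ it follows that
$$\mathsf P'_{(n,0)}(w)=2c_s^2\,n\cdot\xi+O(\delta).$$
If the singularities are isolated, Bézout's theorem bounds their number by $5^3=125$. Each zone $\{n:|n\cdot\xi|\le1/126\}$ occupies $1/126$ of the area of the sphere. Some $n$ therefore lies in none of these zones, and it is transversal when $\delta$ is small. This completes (ii).

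**Fifth Step: proof of (iii).** Let $(\xi_0,\tau_0)$ be the conical axis. For $\xi$ near $\xi_0$, restrict the matrix $\Gamma(\xi)$ of $\mathbf a_0$ to the spectral subspace of its two eigenvalues near $\tau_0^2$. In a smooth orthonormal frame the restriction is
$$\begin{pmatrix}\ell_0+\ell_1&\ell_2\\ \ell_2&\ell_0-\ell_1\end{pmatrix}.$$
Its derivative at $\xi_0$ in a direction $e$ is $\mathsf P'_{(e,0)}$. Since the axis is conical and $\tau_0\ne0$, the functions $\ell_0,\ell_1,\ell_2$ are local coordinates.

Consider the points with $\ell_0=\tau_0^2$ and $(\ell_1,\ell_2)=r(\cos\vartheta,\sin\vartheta)$, where $r>0$ is small. There the eigenvalue $\mu=\ell_0+(\ell_1^2+\ell_2^2)^{1/2}$ is simple, and
$$\nabla\mu=X:=\nabla\ell_0+\cos\vartheta\,\nabla\ell_1+\sin\vartheta\,\nabla\ell_2,$$
$$\mu''=r^{-1}Y\otimes Y+O(1),\qquad Y:=-\sin\vartheta\,\nabla\ell_1+\cos\vartheta\,\nabla\ell_2 .$$
Because $\mathsf P'_{(n,0)}$ takes both signs, at $r=0$ the function $\vartheta\mapsto n\cdot X$ has a simple zero $\vartheta_0$. Thus $n\cdot Y\ne0$ there.

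Put $m=1+\varepsilon|x-x_*|^2$ and $H=m\mu-\tau^2$. On $\{H=0,\ \tau>0\}$ we have
$$\{H,\varphi\}=mX\cdot\nabla_x\varphi-2\tau\partial_t\varphi,$$
$$\{H,\{H,\varphi\}\}=-\frac{m\mu}{r}(Y\cdot\nabla m)(Y\cdot\nabla_x\varphi)+O(1).$$
Fix $y_1=(x_*+\kappa n,t_*)$ with a small $\kappa>0$, so that $\nabla m=2\varepsilon\kappa n$ at $y_1$. For every small $r$, the intermediate value theorem gives a $\vartheta$ near $\vartheta_0$ at which the first bracket vanishes. As $r\to0$, the second bracket tends to $-\infty$. Hence there is a short ray of a simple eigenvalue along which $\varphi$ has a strict maximum at $y_1$. We may assume $\varphi(y_1)=0$.

Let $\varrho$ be the distance to this ray. The Gaussian beam construction for a simple characteristic [19], at frequency $s^2$, gives approximate solutions concentrated on the ray. Cut them off near its two ends, where $\varphi\le-c$ on the ray. The resulting functions $u_s$ have these properties:

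- $|u_s|\ge c$ on the ball $|y-y_1|\le s^{-1}$;
- $|Pu_s|\le C_Ns^{-N}e^{-cs^2\varrho^2}$ away from the ends, for every $N$;
- $|Pu_s|\le Cs^4e^{-cs^2\varrho^2}$ near the ends.

We have $\varphi\le C\varrho$ on the support, and $\varphi\le C\varrho-c$ near the ends. Since $Cs\varrho-cs^2\varrho^2$ is bounded above,
$$\|e^{s\varphi}Pu_s\|=O(s^{-N})\ \text{ for all }N,\qquad\|e^{s\varphi}u_s\|\ge cs^{-2}.$$
This proves (iii). ∎

## 4. Energy estimates

All three applications reduce to one integro-differential inequality. From now on $v$ may consist of several displacement fields, with $P$ acting on each. Put
$$V=\int_0^tv\,dt',\qquad N[v]=|v|+|\nabla_{x,t}v|+\sum_{|\alpha|\le2}|\partial_x^\alpha V| .$$
We consider $v\in H^2(Q_+)$ such that
$$|Pv|\le K\Big(N[v]+\Big|\int_0^tN[v]\,dt'\Big|\Big),\qquad v|_\Sigma=0,\qquad\partial_tv(\cdot,0)=0. \tag{4.1}$$
By Korn's inequality, the energy
$$E(t)=\int_\Omega\big(\rho|\partial_tv|^2+\mathbf C\nabla v:\nabla v\big)dx$$
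is equivalent to $\|\partial_tv(t)\|_{L^2}^2+\|v(t)\|_{H^1}^2$.

**Lemma 4.1.** *There are $C,t_0>0$ such that (4.1) implies*
$$\|N[v](t)\|_{L^2(\Omega)}+\|Pv(t)\|_{L^2(\Omega)}\le CE(0)^{1/2}\quad\text{for a.e. }t\in(0,T),$$
$$E(t)\ge\tfrac14E(0)\quad\text{for }0\le t\le t_0 .$$

**Proof.** From $E'=2\int_\Omega\rho\,Pv\cdot\partial_tv\,dx$ we get
$$|E(t)^{1/2}-E(0)^{1/2}|\le C\int_0^t\|Pv\|\,dt'. \tag{4.2}$$
The field $V(t)$ vanishes on $\partial\Omega$ and satisfies $AV=\partial_tv-\int_0^tPv\,dt'$. Elliptic regularity gives
$$\|V(t)\|_{H^2}\le C\|\partial_tv(t)\|+C\int_0^t\|Pv\|\,dt' .$$
Together with (4.2) and (4.1), this yields
$$\|N[v](t)\|\le CE(0)^{1/2}+C\int_0^t\|N[v]\|\,dt' .$$
Gronwall's inequality and (4.1) prove the first assertion. The right side of (4.2) is then at most $CtE(0)^{1/2}$, which proves the second. ∎

## 5. Proof of Theorem 1.3

By (2.12), the solution in Theorem 1.3 satisfies (4.1). The reverse inequality is therefore contained in Lemma 4.1, and it remains to prove the following.

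**Lemma 5.1.** *Under (4.1), $\|v(\cdot,0)\|_{H^1(\Omega)}\le C\mathcal D(v)$.*

**Proof.** Write $\mathcal D=\mathcal D(v)$. Extend $v$ evenly in $t$. Since $\partial_tv(\cdot,0)=0$, the extension belongs to $H^2(Q)$ and satisfies (4.1) in $Q$.

We first remove the lateral Cauchy data. For the boundary observation, the trace theorem gives $w\in H^2(Q)$ with the same lateral Cauchy data as $v$ and with $\|w\|_{H^2}\le C\mathcal D$. We may replace $w$ by its even part, and we put $z=v-w$. For the observation in $\omega$, put $z=\kappa v$, where $\kappa\in C_c^\infty(\Omega)$, $0\le\kappa\le1$, and $\kappa=1$ near $\Omega\setminus\omega$. In that case
$$\kappa N[v]\le N[z]+C\,\mathbf 1_\omega\big(|v|+|V|+|\nabla_xV|\big).$$
In both cases $z$ is even in $t$, has zero lateral Cauchy data, and satisfies
$$|Pz|\le K\Big(N[z]+\Big|\int_0^tN[z]\,dt'\Big|\Big)+g,\qquad\|g\|_{L^2(Q)}+\|v-z\|_{H^1(Q)}\le C\mathcal D. \tag{5.1}$$

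By (H3) we can choose $T'<T$, and decrease $t_0$, so that
$$\max_{x\in\overline\Omega,\ T'\le|t|\le T}\psi<\min_{x\in\overline\Omega,\ |t|\le t_0}\psi .$$
Let $\varphi_1<\varphi_0$ be the corresponding values of $\varphi$. Take an even $\chi\in C_c^\infty(-T,T)$ equal to one on $[-T',T']$. Since $\sigma\ge\gamma$, inequality (1.5) gives
$$\gamma\int_QN[\chi z]^2e^{2s\varphi}dy\le C\int_Q|P(\chi z)|^2e^{2s\varphi}dy .$$

For $|t|\le T'$ we have $N[\chi z]=N[z]$, and we use (5.1) and (2.10). The terms containing $N[z]$ are absorbed once $\gamma$ is fixed large enough. On $|t|\ge T'$, Lemma 4.1 bounds the $L^2$ norm of $P(\chi z)$ by $C(E(0)^{1/2}+\mathcal D)$. Hence
$$\int_QN[\chi z]^2e^{2s\varphi}dy\le Ce^{2s\varphi_1}E(0)+Ce^{Cs}\mathcal D^2 .$$
By Lemma 4.1 and (5.1), the part $|t|\le t_0$ of the left side is at least $e^{2s\varphi_0}\big(ct_0E(0)-C\mathcal D^2\big)$. Since $\varphi_1<\varphi_0$, a large fixed $s$ gives $E(0)\le C\mathcal D^2$. ∎

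## 6. Proofs of Theorems 1.4 and 1.5

**First Step: the source.** We prove Theorem 1.4 in a slightly more general form. The unknown $u$ may consist of several displacement fields, and $R$ may be rectangular, with $R(x,0)$ injective on $\overline\Omega$. Replace $R$ by $R/\rho$, so that $Pu=Mu+Rf$. Let $R^+=(R^{\mathsf T}R)^{-1}R^{\mathsf T}|_{t=0}$, a left inverse of $R(\cdot,0)$.

Put $w=\partial_t^2u$ and $W=\int_0^tw\,dt'=\partial_tu$. The equation and the initial conditions give
$$w(\cdot,0)=R(\cdot,0)f,\qquad\partial_tw(\cdot,0)=\partial_tR(\cdot,0)f,\qquad Pw=\partial_t^2Mu+(\partial_t^2R)f .$$
Differentiating $Mu$ twice and using $u=\int_0^tW\,dt'$, we obtain
$$|\partial_t^2Mu|\le C\sum_{|\alpha|\le2}\Big(|\partial_x^\alpha W|+\int_0^t|\partial_x^\alpha W|\,dt'\Big).$$
Also $f=R^+\big(w-\int_0^t\partial_tw\,dt'\big)$. So $w$ satisfies the inequality in (4.1).

To obtain the initial condition in (4.1), put
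$$J(x)=\partial_tR(x,0)R^+(x),\qquad v=w-JW .$$
Then $J\in C^2(\overline\Omega)$, $v\in H^2(Q_+)$, $v|_\Sigma=0$, and
$$v(\cdot,0)=R(\cdot,0)f,\qquad\partial_tv(\cdot,0)=0 .$$
Moreover,
$$|Pv-Pw|=|A(JW)-J\partial_tw|\le CN[w].$$
The identities $w=v+J\int_0^tw\,dt'$ and $W=V+J\int_0^tW\,dt'$ give $N[w]\le CN[v]+C\int_0^tN[w]\,dt'$. Gronwall's inequality, applied for each $x$, yields
$$N[w]\le C\Big(N[v]+\int_0^tN[v]\,dt'\Big). \tag{6.1}$$
Thus $v$ satisfies (4.1).

Integration in $t$ and multiplication by $J$ are bounded on $H^{1/2}(\Sigma)$ and on $H^1(\omega\times(0,T))$. Hence $\mathcal D(v)\le C\mathcal D(w)$, and Lemma 5.1 gives
$$\|f\|_{H^1}\le C\|v(\cdot,0)\|_{H^1}\le C\mathcal D(\partial_t^2u).$$
Conversely, (6.1) and Lemma 4.1 give $\|w\|_{H^1(Q_+)}\le C\|f\|_{H^1}$. This proves Theorem 1.4. The constants depend on $R$ only through $\|R\|_{C^3}$ and $\sup|R^+|$.

**Second Step: the coefficients.** Put $\delta\rho=\rho-\tilde\rho$, $\delta\mathbf C=\mathbf C-\tilde{\mathbf C}$ and $g_{ikl}=\partial_j\delta C_{ijkl}$. Each difference $u^{(m)}-\tilde u^{(m)}$ has zero initial and Dirichlet data. It solves (1.1) for the first medium, with the force
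$$F_i=g_{ikl}\,\partial_l\tilde u_k^{(m)}+\delta C_{ijkl}\,\partial_j\partial_l\tilde u_k^{(m)}-\delta\rho\,\partial_t^2\tilde u_i^{(m)} .$$
Together these 25 forces have the form $R(x,t)f(x)$, where $f=(\delta\rho,g,\delta\mathbf C)$ and $\|R\|_{C^3}\le CK$. We regard the three parts of $f$ as independent unknowns, with $g$ symmetric in $k,l$ and $\delta\mathbf C$ having the symmetries in (1.2).

The vector $R(x,0)f$ determines $f$ by a triangular computation.

1. In the last experiment $\tilde u(\cdot,0)=0$ and $\partial_t^2\tilde u(\cdot,0)=e_1/\tilde\rho$. This gives $\delta\rho$.
2. The six linear initial displacements then give $g$.
3. The eighteen quadratic ones give $\delta C_{ijkl}+\delta C_{ilkj}$. These numbers determine $\delta\mathbf C$, because an array which is symmetric in $i,j$ and antisymmetric in $j,l$ is zero.

Hence $|f|\le C|R(x,0)f|$, with $C$ controlled by $K$. The first step now proves Theorem 1.5. ∎

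## References

[1] F. Alabau and V. Komornik, Boundary observability, controllability, and stabilization of linear elastodynamic systems, *SIAM J. Control Optim.* 37 (1999).

[2] P. J. Braam and J. J. Duistermaat, Normal forms of real symmetric systems with multiplicity, *Indag. Math.* 4 (1993).

[3] A. L. Bukhgeim and M. V. Klibanov, Global uniqueness of a class of multidimensional inverse problems, *Soviet Math. Dokl.* 24 (1981).

[4] A. P. Calderón, Uniqueness in the Cauchy problem for partial differential equations, *Amer. J. Math.* 80 (1958).

[5] C. I. Cârstea, G. Nakamura and L. Oksanen, Uniqueness for the inverse boundary value problem of piecewise homogeneous anisotropic elasticity in the time domain, arXiv:1903.01178.

[6] C. Cavaterra, A. Lorenzi and M. Yamamoto, A stability result via Carleman estimates for an inverse source problem related to a hyperbolic integro-differential equation, *Comput. Appl. Math.* 25 (2006).

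[7] M. Eller, N. Honda, C.-L. Lin and G. Nakamura, Global unique continuation from the boundary for a system of viscoelasticity with analytic coefficients and a memory term, *Inverse Probl. Imaging* 16 (2022).

[8] M. Eller, V. Isakov, G. Nakamura and D. Tataru, Uniqueness and stability in the Cauchy problem for Maxwell and elasticity systems, in *Nonlinear Partial Differential Equations and Their Applications, Collège de France Seminar XIV*, North-Holland, 2002.

[9] N. Honda, C.-L. Lin, G. Nakamura and S. Sasayama, Unique continuation property of solutions to general second order elliptic systems, arXiv:1505.04556.

[10] L. Hörmander, *The Analysis of Linear Partial Differential Operators III, IV*, Springer, 1985.

[11] J. Ilmavirta, M. Salo, H. Schlüter and D. Windisch, Boundary determination from the anisotropic elastic Dirichlet-to-Neumann map, arXiv:2611.04856.

[12] O. Imanuvilov, V. Isakov and M. Yamamoto, An inverse problem for the dynamical Lamé system with two sets of boundary data, *Comm. Pure Appl. Math.* 56 (2003).

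[13] O. Imanuvilov and M. Yamamoto, Carleman estimate for linear viscoelasticity equations and an inverse source problem, arXiv:1711.09276.

[14] V. Isakov and N. Kim, Carleman estimates with two large parameters for second order operators and applications to elasticity with residual stress, *Appl. Math. (Warsaw)* 35 (2008).

[15] M. V. Klibanov and J. Malinsky, Newton–Kantorovich method for three-dimensional potential inverse scattering problem and stability of the hyperbolic Cauchy problem with time-dependent data, *Inverse Problems* 7 (1991).

[16] M. Lassas, S. Ma, L. Oksanen, M. Salo and J. Zhai, Determination of an anisotropic perturbation in elastic inverse scattering, arXiv:2604.27390.

[17] P. Loreti, D. Sforza and M. Yamamoto, Carleman estimate and application to an inverse source problem for a viscoelasticity model in anisotropic case, arXiv:1701.03052.

[18] G. Nakamura and J.-N. Wang, Unique continuation for the two-dimensional anisotropic elasticity system and its applications to inverse problems, *Trans. Amer. Math. Soc.* 358 (2006).

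[19] J. Ralston, Gaussian beams and the propagation of singularities, in *Studies in Partial Differential Equations*, MAA Stud. Math. 23, 1982.
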